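\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Long wavelength limit on the optimal time scale]{Long wavelength limit for the quantum Euler--Poisson equation on the optimal time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study waves of amplitude $\e$ and wavelength $\e^{-1/2}$ in the one-dimensional quantum Euler--Poisson equation with quantum parameter $H\neq2$. The Korteweg--de Vries (KdV) approximation was known for well-prepared data and times of order $\e^{-3/2}$. We prove that for arbitrary, sufficiently smooth Sobolev data the solution exists for times of order $\e^{-5/2}$ and equals the sum of two KdV waves, up to a relative error $O(\e+\e^{5/2}t)$ in the uniform norm. The approximation therefore holds for all $t=o(\e^{-5/2})$. Both the error and the time scale are optimal. A main step is a Lipschitz estimate for the KdV flow on the line whose constant grows only linearly in time.
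\end{abstract}

\maketitle

\section{Introduction}

We consider the quantum ion-acoustic model of Haas, Garcia, Goedert and Manfredi \cite{HGGM}. It describes cold classical ions and massless electrons that form a Fermi gas at zero temperature. In nondimensional variables it reads
\begin{equation}\label{EP}
\begin{cases}
\p_tn_i+\p_x(n_iu_i)=0,\\
\p_tu_i+u_i\p_xu_i=-\p_x\phi,\\
\p_x^2\phi=n_e-n_i,\\
\phi=\dfrac{n_e^2-1}2-\dfrac{H^2}{2}\dfrac{\p_x^2\sqrt{n_e}}{\sqrt{n_e}},
\end{cases}\qquad x\in\R.
\end{equation}
Here $n_i,n_e$ are the ion and electron densities, $u_i$ is the ion velocity and $\phi$ is the electric potential. The parameter $H>0$ measures quantum diffraction. We work near the equilibrium $(n_i,n_e,u_i,\phi)=(1,1,0,0)$, where the last two equations determine $(n_e,\phi)$ from $n_i$; see Lemma \ref{L:ell}.

Waves of amplitude $\e$ and wavelength $\e^{-1/2}$ are formally governed by a KdV equation in the slow time $\tau=\e^{3/2}t$, with dispersion coefficient $\frac12(1-H^2/4)$. Liu and Pu \cite{LP} justified this limit on every fixed interval of slow time. Their data describe a single right-moving wave and are prepared by an expansion in $\e$, and the relative error is $O(\e)$ in $H^2$. For the classical ion system the limit is due to Guo and Pu \cite{GP} and to Lannes, Linares and Saut \cite{LLS}. Liu and Yang extended it to two counter-propagating waves (see the account in \cite{LLP}), and a two-fluid system is treated in \cite{KW}. For water waves we refer to \cite{Craig,SW}.

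The usual justification ends with Gronwall's inequality, so the error bound contains a factor $e^{C\tau}$. When $C$ is controlled for large times, one reaches $\tau\sim\log(1/\e)$. Results of this kind were proved for the Gross--Pitaevskii equation by B\'ethuel, Gravejat, Saut and Smets \cite{BGSS}, for Fermi--Pasta--Ulam lattices by Khan and Pelinovsky \cite{KP}, and recently, for rough data, by Hong and Jang \cite{HJ1,HJ2}. Higher order normal forms reduce the residual but do not remove the exponential; see \cite[\S4.2]{BCM}. Longer times are accessible near solitary waves \cite{FP}. For general data on the line we know of no KdV approximation theorem, for \eqref{EP} or another nonintegrable system, that reaches a power $\tau\sim\e^{-\delta}$.

In the present paper we determine the time of validity for \eqref{EP} when $H\ne2$. For all data in a ball of $H^s$, with no preparation and no weighted decay, the solution exists for $t\le\delta_0\e^{-5/2}$ and
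\begin{equation}\label{intro}
\left\|\frac1\e\begin{pmatrix}n_i-1\\ n_e-1\\ u_i\end{pmatrix}-\text{(two KdV waves)}\right\|_{L^\infty}\le C\big(\e+\e^{5/2}t\big).
\end{equation}
This is Theorem \ref{T:main}, which also gives the bound in $H^k$ with an additional logarithm. Theorem \ref{T:sharp} provides a matching lower bound, so the approximation breaks down at times of order $\e^{-5/2}$.

The proof has three parts. First, we bound the solution in high Sobolev norms up to $\tau\sim1/\e$. For this we use a modified energy, in the spirit of \cite{HITW}, built from a KdV conservation law and the exact dispersion relation.

Second, we show that two KdV solutions separate at most linearly in time (Theorem \ref{T:kdv}). The logarithm of the KdV tau function is convex in the initial data, because the tau function is a limit of Laplace transforms of positive measures. The conservation laws bound its increment in time by $C\tau$, and a bounded convex function is Lipschitz. Quastel and Rodriguez \cite{QR} have recently represented solutions of the Kadomtsev--Petviashvili equation by an Airy path integral. The positivity we need is of the same nature, and we do not claim it as new. We give a direct proof, based on the formulas of Crum \cite{Crum} and Karlin--McGregor \cite{KM} and on an approximation of KdV at large spectral parameter reminiscent of \cite{KV}. We have not found the resulting stability estimate in the literature.

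Third, we use Kodama's normal form \cite{Kod} and an interaction identity of the type in \cite{PV}. They reduce each wave to a KdV equation, perturbed by a commuting flow and by a force whose time integral is $O(\e)$.

Section 2 contains the formal expansion and the main results. The uniform energy estimates are proved in Section 3 and the stability of the KdV flow in Section 4. Section 5 completes the proofs.

\section{Formal expansion and main results}

\subsection{Formal KdV expansion}
Set
\[
a=\frac{H^2}4,\qquad \beta=\frac{1-a}2,\qquad X=\e^{1/2}x,\qquad\tau=\e^{3/2}t,
\]
and write $(n_i,n_e,u_i,\phi)=(1,1,0,0)+\e(N,N_e,U,\Phi)(\tau,X)$. Then \eqref{EP} becomes
\begin{equation}\label{scaled}
\begin{cases}
\e\p_\tau N+\p_X(U+\e NU)=0,\qquad \e\p_\tau U+\p_X(\Phi+\frac\e2U^2)=0,\\[2pt]
N_e=N+\e\p_X^2\Phi,\qquad
\Phi=N_e+\dfrac\e2N_e^2-2a\dfrac{\p_X^2\sqrt{1+\e N_e}}{\sqrt{1+\e N_e}} .
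\end{cases}
\end{equation}
We give \emph{weight} $2$ to each unknown and weight $1$ to each space derivative. We write $O_j(\e^l)$ for a function whose $H^j$ norm is at most $C\e^l$.

Suppose that $(N,N_e,U,\Phi)=O_{s-1}(1)$. Substituting the last two equations repeatedly into each other gives $N_e=N+O_{s-3}(\e)$ and
\[
\Phi=N+\e\big(\tfrac12N^2+2\beta\p_X^2N\big)+2\e^2P(N)+O_{s-7}(\e^3),
\]
where $P$ is a differential polynomial of weight $6$. Hence $R_\pm=\frac12(N\pm U)$ satisfy
\begin{equation}\label{riem}
\e\p_\tau R_\pm\pm\p_Xf_\pm=0,\qquad
f_\pm=R_\pm+\e\big(R_\pm^2+\beta\p_X^2N\big)+\e^2P(N)+O_{s-7}(\e^3).
\end{equation}
No product $R_+R_-$ appears at order $\e$; this is a feature of the cubic pressure law of the electrons. Dropping the rapidly transported term $\beta\p_X^2R_\mp$, we are led to $R_\pm\approx A_\pm(\tau,X\mp\tau/\e)$, where
\begin{equation}\label{kdv}
\p_\tau A_\pm=\pm\K_3(A_\pm),\quad A_\pm(0)=R_\pm(0),\qquad \K_3(A)=-2A\p_XA-\beta\p_X^3A .
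\end{equation}
From now on $H\ne2$, that is, $\beta\neq0$. Let $S_\tau$ be the flow of $\p_\tau A=\K_3(A)$ and $S_\tau'(A)$ its derivative. We use the following classical facts \cite{KPV,MGK,Olver}.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item For every integer $m\ge2$, $S_\tau$ is a smooth map of $H^m(\R)$ into itself for all $\tau\in\R$.
\item For every $j\geq0$ there is a conserved density $e_j=(\p^jA)^2+\tilde e_j$ of weight $2j+4$, where $\tilde e_j$ is a polynomial in $A,\dots,\p^{j-1}A$ whose terms are at least cubic. Its flux is a polynomial in $A,\dots,\p^{j+2}A$ whose terms are at least quadratic. These conservation laws bound $\|S_\tau A\|_{H^m}$ in terms of $\|A\|_{H^m}$, uniformly in $\tau$.
\item There is a differential polynomial $\K_5(A)=\p^5A+\cdots$ of weight $7$ such that $S'_\tau(A)\K_5(A)=\K_5(S_\tau A)$.
\end{enumerate}
\end{theorem}

\subsection{Main results}
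With $A_\pm$ evaluated at $(\tau,X\mp\tau/\e)$, define the remainder
\[
\mathcal R=\big(N-A_+-A_-,\ N_e-A_+-A_-,\ U-A_++A_-\big).
\]

\begin{theorem}\label{T:main}
Let $H>0$, $H\neq2$, let $k\ge0$ and $s\ge2k+20$ be integers, and let $M>0$. There exist $\e_0,\delta_0,C>0$ with the following property. If $0<\e<\e_0$ and $\|(N_0,U_0)\|_{H^s}\le M$, then the solution of \eqref{scaled} with data $(N_0,U_0)$ exists for $0\le\tau\le\delta_0/\e$. On this interval $\|(N,N_e,U,\Phi)\|_{H^{s-1}}\le C$ and
\begin{align}
\|\mathcal R(\tau)\|_{W^{k,\infty}}&\le C\e(1+\tau),\label{main1}\\
\|\mathcal R(\tau)\|_{H^k}&\le C\e(1+\tau)\log(e+\tau).\label{main2}
\end{align}
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $H>0$, $H\neq2$ and $s\geq20$. There exist $M,\e_1,\delta_1,\tau_1,c_1>0$ such that, for $0<\e<\e_1$ and $\tau_1\le\tau\le\delta_1/\e$,
\[
\sup_{\|(N_0,U_0)\|_{H^s}\le M}\ \sup_{0\le\tau'\le\tau}\|\mathcal R(\tau')\|_{L^\infty}\ge c_1\e\tau .
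\]
\end{theorem}

\begin{remark}
For bounded $\tau$, \eqref{main2} recovers the $O(\e)$ approximation of \cite{LP} without preparation of the data; we do not discuss the higher order expansion given there. By Theorem \ref{T:sharp}, \eqref{main1} is optimal, and for $k\ge1$ so is \eqref{main2} up to the logarithm. We have not been able to remove this logarithm. When $H=2$, \eqref{kdv} is the inviscid Burgers equation, whose solutions break at a finite $\tau$, so the hypothesis $H\neq2$ is needed.
\end{remark}

To treat both norms at once we put
\[
\|f\|_{k,\tau}=\|f\|_{W^{k,\infty}}+\frac{\|f\|_{H^k}}{\log(e+\tau)},
\]
which is nonincreasing in $\tau\ge0$. The following estimate replaces Gronwall's inequality.

\begin{theorem}\label{T:kdv}
Let $k\ge0$, $m\ge2k+5$ and $M>0$. There is $C>0$ such that, for all $\tau\geq0$ and $\|A\|_{H^m},\|\tilde A\|_{H^m}\le M$,
\[
\|S_\tau'(A)v\|_{k,\tau}\le C(1+\tau)\|v\|_{H^m},\qquad
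\|S_\tau A-S_\tau\tilde A\|_{k,\tau}\le C(1+\tau)\|A-\tilde A\|_{H^m}.
\]
\end{theorem}

\section{Uniform energy estimates}

This section proves the existence part of Theorem \ref{T:main}.

\begin{proposition}\label{P:energy}
Let $H\neq2$, $s\ge7$ and $M>0$. There exist $\e_0,\delta_0\in(0,1]$ and $C>0$ such that, if $0<\e<\e_0$ and $\|(N_0,U_0)\|_{H^s}\le M$, the solution of \eqref{scaled} exists on $[0,\delta_0/\e]$ and satisfies $\|(N,N_e,U,\Phi)\|_{H^{s-1}}\le C$ there.
\end{proposition}

Throughout the section we use the unscaled variables and write $h=\e^{1/2}$. The time to be reached is $t\sim h^{-5}$.

\subsection{Basic estimates}
Let $y$ be the Lagrangian mass coordinate, $dy=n_i\,dx-n_iu_i\,dt$. Put
\[
v=1+\eta=1/n_i,\quad u=u_i,\quad \psi=\sqrt{n_e},\quad \chi=\p_x\psi,\quad E=-\p_x\phi .
\]
Then \eqref{EP} is equivalent to
\begin{gather}
\p_t\eta=\p_yu,\qquad\p_tu=E,\label{lag}\\
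\psi_y=v\chi,\quad 2a\chi_y=v\psi\big(\tfrac12(\psi^4-1)-\phi\big),\quad\phi_y=-vE,\quad E_y=1-v\psi^2.\label{ell}
\end{gather}
The linear phase speed and frequency are
\[
c(\xi)=\Big(\frac{1+a\xi^2}{1+\xi^2+a\xi^4}\Big)^{1/2}\approx\jb\xi^{-1},\qquad\omega(\xi)=\xi c(\xi).
\]
Since $\omega^{-2}=1+\xi^{-2}(1+a\xi^2)^{-1}$, the function $\omega$ is odd and increasing, and $|\omega|\approx\min(|\xi|,1)$. It is real analytic with bounded derivatives, and $\omega'\to0$ at infinity. Moreover $\omega(\xi)=\xi-\beta\xi^3+O(|\xi|^5)$ and $\omega(\xi)=\xi+O(|\xi|^3)$ on all of $\R$. The set
\[
\mathcal Z=\{\xi\neq0:\omega'(\xi)=1\}
\]
is finite. It is nonempty when $H>2$.

We use the norms
\[
\|f\|_{(j)}=h^{-3/2}\|\jb{D/h}^jf\|_{L^2},\qquad\|f\|_\B=\|c(D)f\|_{(s)} .
\]
If $f(y)=h^2F(hy)$, then $\|f\|_{(j)}=\|F\|_{H^j}$. We have $\|f\|_{(s-1)}\ls\|f\|_\B\ls\|f\|_{(s)}$ and
\begin{equation}\label{bern}
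\||\xi|^l\hat f\|_{L^2}\ls h^{l+3/2}\|f\|_{(j)}\quad(l\le j),\qquad
\||\xi|^l\hat f\|_{L^1}\ls h^{l+2}\|f\|_{(j)}\quad(l\le j-1).
\end{equation}
The weights $\jb{\xi/h}^s$ and $\jb{\xi/h}^sc(\xi)$ are subadditive up to a constant. Hence $h^2\|\cdot\|_{(s)}$ and $h^2\|\cdot\|_\B$ are algebra norms, uniformly in $h$.

The \emph{symbol} of an $n$-linear form $\int b(\xi_1,\dots,\xi_n)\prod\hat f_j(\xi_j)$ is a function on the hyperplane $\sum\xi_j=0$, normalized so that $b=1$ gives $\int\prod f_j\,dy$. We denote by $K$ the largest and by $\mu$ the third largest of the $|\xi_j|$. The words even and odd refer to the simultaneous change of sign of all frequencies.

\begin{lemma}\label{L:ell}
If $h^2\|\eta\|_\B$ is smaller than a constant independent of $h$, then \eqref{ell} has a unique small solution $Z=(\psi-1,\chi,\phi,E)$. It is analytic in $\eta$, and $\|Z\|_{(s)}\ls\|\eta\|_\B$. Moreover $E=\p_y\N(\eta)$, where $\N$ is the $L^2$ gradient of a functional $W$. Let $\N_n$ be the part of $\N$ of degree $n$, and $\N_{\ge n}=\sum_{j\ge n}\N_j$. Then:
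\begin{enumerate}
\item $\|\N_{\ge n}\|_{(s)}+\|\p_y\N_{\ge n}\|_{(s)}\ls h^{2n-2}\|\eta\|_\B^n$.
\item $\N_1=c(D)^2\eta$. The symbol $w_{n+1}$ of $\int f\N_n(\eta)\,dy$ is smooth, real, even and symmetric in all frequencies. All its derivatives are $O(\jb K^{-2})$, and $w_3(0)=-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
System \eqref{ell} has the form $Z_y=\mathsf AZ+\mathsf b\eta+\mathsf P(Z,\eta)$, with a polynomial $\mathsf P$ vanishing to second order. The determinant of $i\xi-\mathsf A$ is a nonzero multiple of $1+\xi^2+a\xi^4$. So $\mathsf G(\xi)=(i\xi-\mathsf A)^{-1}$ and all its derivatives are $O(\jb\xi^{-1})$, and $\|\mathsf G(D)f\|_{(s)}\ls\|f\|_\B$. The analytic implicit function theorem applies to
\[
Z=\mathsf G(D)\big(\mathsf b\eta+\mathsf P(Z,\eta)\big)
\]
in the two algebra norms. It gives $Z$ and the bound $\|Z_{\ge n}\|_{(s)}\ls h^{2n-2}\|\eta\|_\B^n$. The symbol of $Z_n$ is a finite sum of products of entries of $\mathsf G$, evaluated at partial sums of the frequencies. Each product contains a factor evaluated at the output frequency $\xi$. Thus all derivatives of this symbol are $O(\jb\xi^{-1})$.

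Let $\Pi(n)=\frac16(n^3-3n+2)$ and
\[
\N=\tfrac12E^2-\phi\psi^2-2a\chi^2+\Pi(\psi^2).
\]
Equations \eqref{ell} give $\p_y\N=E$, and (1) follows. They also say that $(\psi,\phi)$ is a critical point of
\[
\int\Big(-\frac{\phi_y^2}{2v}+\frac{2a\psi_y^2}v+\phi(1-v\psi^2)+v\Pi(\psi^2)\Big)dy .
\]
Let $W(\eta)$ be the critical value. Differentiating the integrand in $v$ gives $\nabla W=\N$. Hence $w_{n+1}$ is symmetric. It is real and even because $\N$ is real and commutes with $y\mapsto-y$. The derivatives of $w_{n+1}$ are bounded by the formula for $\N$, and they are $O(\jb\xi^{-2})$ because $\p_y\N=E$. By symmetry we may take the largest frequency as the output.

The linear part of $\N$ is $-\phi$, and the linearized system gives $\phi=-c(D)^2\eta$. Finally, evaluating symbols at zero frequency amounts to taking $\eta$ constant. Then $\psi^2=1/v$ and $\N=\frac13(1-v^{-3})=\eta-2\eta^2+\cdots$.
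\end{proof}

Thus \eqref{lag} is an ordinary differential equation for $(\eta,u)\in\B\times H^s$. This gives local existence and uniqueness, and the solution continues while $h^2\|\eta\|_\B$ stays small and $\|u\|_{(s)}$ stays bounded. The energy $\frac12\|u\|_{L^2}^2+W(\eta)$ is conserved.

For $\sigma=\pm$ put $z_\sigma=\frac12(\sigma u-c(D)\eta)$ and $z=(z_+,z_-)$. Then $\|z\|_{(s)}\approx\|u\|_{(s)}+\|\eta\|_\B$ and $\p_tz=V_1+V_2+\cdots$, where
\[
(V_1)_\sigma=-i\sigma\omega(D)z_\sigma,\qquad
(V_n)_\sigma=\frac\sigma2\p_y\N_n=-i\sigma\omega(D)\Gamma_n(z_++z_-)\quad(n\ge2).
\]
The symbol of $\int f\,\Gamma_n\,dy$ is $g_{n+1}=\frac12(-1)^{n+1}w_{n+1}/\prod_jc(\xi_j)$. By Lemma \ref{L:ell},
\begin{equation}\label{g}
|\p^\alpha g_n|\ls\jb\mu^{n-2},\qquad g_3=1+O(K^2).
\end{equation}
If $\|z\|_{(s)}\le M_1$ and $h$ is small, the same lemma gives
\begin{equation}\label{V}
\|V_{\ge n}\|_{(s)}\le C(M_1)h^{2n-2},\qquad\|V_{\ge n}\|_{(s-1)}\le C(M_1)h^{2n-1}\qquad(n\ge2).
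\end{equation}

\begin{lemma}\label{L:mult}
Let $n\ge3$ and $|b|\ls K^d\mu^{d'}\jb\mu^2$ with $0\le d\le2s$ and $0\le d'\le3$. Then
\[
\Big|\int b\prod_{j=1}^n\hat f_j\Big|\ls h^{2n-1+d+d'}\prod_{j=1}^n\|f_j\|_{(s)} .
\]
If $d\le2s-1$, any one of the norms may be replaced by $\|\cdot\|_{(s-1)}$.
\end{lemma}

\begin{proof}
The two largest frequencies are comparable. Distribute $K^d$ between the corresponding factors and estimate these in $L^2$. Estimate the Fourier transforms of the other factors in $L^1$, and use \eqref{bern}.
\end{proof}

\subsection{The modified energy}
Symbols of functionals of $z$ also depend on signs $\sigma_1,\dots,\sigma_n$. We take them symmetric under permutations of the pairs $(\sigma_j,\xi_j)$. We write $VQ$ for the derivative of a functional $Q$ along a vector field $V$. Thus $V_1$ multiplies a symbol by $-i\Omega$, where $\Omega=\sum\sigma_j\omega(\xi_j)$.

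Choose a smooth odd function $F$, positive on $(0,\infty)$, which equals $\xi^{2s}\omega(\xi)$ outside a compact subset of $\R\setminus\{0\}$ and is locally constant near $\mathcal Z$. Set
\[
Q_2=\sum_\sigma\int z_\sigma\,(F/\omega)(D)z_\sigma\,dy\approx\|\p_y^sz\|_{L^2}^2 .
\]
Then $V_1Q_2=0$, and for $n\geq2$ the symbol of $V_nQ_2$ is
\begin{equation}\label{VQ2}
\frac{2i}{n+1}\,g_{n+1}\Omega_F,\qquad\Omega_F=\sum\sigma_jF(\xi_j).
\end{equation}

At low frequencies we use the KdV conservation law. The leading parts of $V_1+V_2$ are
\[
V^{(1)}_\sigma=-\sigma\p_yz_\sigma,\qquad
V^{(3)}_\sigma=\sigma\K_3(z_\sigma)-\sigma\p_y\big(2z_\sigma z_{-\sigma}+z_{-\sigma}^2\big).
\]
Let $I=\sum_\sigma\int e_s(z_\sigma)\,dy$, and let $\mathcal G$ be the variational derivative of $\int e_s$. By translation invariance, $f\p_y\mathcal G(f)=\p_y\mathcal T(f)$ for a differential polynomial $\mathcal T$ of weight $2s+4$. Put
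\[
J=\sum_\sigma\int\Big(z_{-\sigma}\mathcal T(z_\sigma)+\frac12z_{-\sigma}^2\mathcal G(z_\sigma)\Big)dy .
\]
Since $\int e_s$ is conserved by KdV, integration by parts gives
\begin{equation}\label{formal}
V^{(1)}I=0,\qquad
V^{(3)}I=\sum_\sigma\sigma\int\big(2z_{-\sigma}\p_y\mathcal T(z_\sigma)+z_{-\sigma}^2\p_y\mathcal G(z_\sigma)\big)dy=-V^{(1)}J .
\end{equation}
Let $I_n$ and $J_n$ be the parts of degree $n$. Their symbols are real homogeneous polynomials of degrees $2s+4-2n$ and $2s+6-2n$. Subtract the part of degree $n$ of \eqref{formal}, and use the expansions of $\omega$ and $g_3$. This shows that, for $n\ge4$,
\begin{equation}\label{high}
\text{the symbol of }\ V_1(I_n+J_n)+V_2I_{n-1}\ \text{ is }\ O(K^{2s+9-2n})
\end{equation}
at all frequencies. For $n\geq5$ this is small enough. The cubic and quartic terms need further corrections.

\begin{lemma}\label{L:cubic}
There is a cubic functional $Q_3$ with a smooth, real, even symbol $q_3$ such that $|\p^\alpha q_3|\ls\jb K^{2s}$ for all $\alpha$, the symbol of $Q_3-I_3$ is $O(K^{2s})$, and the symbol of $V_2Q_2+V_1Q_3$ is $O(K^{2s}\mu^3)$.
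\end{lemma}

\begin{proof}
We take $q_3=\frac23\rho\,g_3\,\Omega_F/\Omega$ for a suitable cutoff $\rho$. When $\sigma_1=\sigma_2$,
\begin{equation}\label{Om}
\Omega=\xi_3\Big(\sigma_3c(\xi_3)-\sigma_1\int_0^1\omega'(\xi_1+\theta\xi_3)\,d\theta\Big),
\end{equation}
and $\Omega_F$ has a factorization of the same form.

\emph{Near the origin.} If the signs are not all equal, label them so that $\sigma_1=\sigma_2=-\sigma_3$. The bracket in \eqref{Om} does not vanish, so $\Omega_F/\Omega$ is smooth and $O(K^{2s})$. If all signs are equal, $\Omega$ and $\Omega_F$ vanish on the three lines $\xi_j=0$. Both are therefore smooth multiples of $\xi_1\xi_2\xi_3$, and $\Omega/(\xi_1\xi_2\xi_3)=\mp3\beta\neq0$ at the origin. The quotient is smooth, and by evenness
\[
\frac23g_3\frac{\Omega_F}\Omega=-\frac2{3\beta}\frac{\sum\xi_j^{2s+1}}{\sum\xi_j^3}+O(K^{2s}).
\]
The first term is the symbol of $I_3$, by the cubic part of the KdV conservation law. Fix $r>0$ such that these statements hold for $K\le4r$.

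\emph{One small frequency.} Let $K\ge r$ and $\mu=|\xi_3|\le\delta$, where $\delta\ll r$. If $\sigma_1=-\sigma_2$, then $|\Omega|\gtrsim1$. Suppose that $\sigma_1=\sigma_2$ and that $\xi_1$ lies outside a fixed small neighborhood of $\mathcal Z$. Then the bracket in \eqref{Om} is bounded away from zero when $\delta$ is small. In both cases all derivatives of $\Omega_F/\Omega$ are $O(\jb K^{2s})$.

Choose $\rho$ smooth, even and symmetric, with bounded derivatives, and supported in the regions just described. We require $\rho=1$ for $K\le r$. We also require $\rho=1$ for $\mu=|\xi_3|\le\delta/2$, except where $\sigma_1=\sigma_2$ and $\xi_1,-\xi_2$ lie in an interval around a point of $\mathcal Z$ on which $F$ is constant. The first two assertions follow.

By \eqref{VQ2}, the symbol of $V_2Q_2+V_1Q_3$ is $\frac{2i}3(1-\rho)g_3\Omega_F$. Where $\mu\ge\delta/2$, it is $O(K^{2s}\jb\mu)=O(K^{2s}\mu^3)$. On the rest of its support, $K\approx1$ and $F(\xi_1)+F(\xi_2)=0$, so it is $O(\mu^{2s+1})$.
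\end{proof}

\begin{lemma}\label{L:quartic}
There is a quartic functional $Q_4$ with symbol $O(K^{2s})$ such that
\[
V_3Q_2+V_2Q_3+V_1(I_4+J_4)+V_1Q_4
\]
has symbol $O(K^{2s}\mu\jb\mu^2)$.
\end{lemma}

\begin{proof}
Let $b$ be the symbol of the sum of the first three terms. It is smooth, purely imaginary and odd. By \eqref{g} and Lemma \ref{L:cubic}, $b$ and its derivatives are $O(\jb K^{2s}\jb\mu^2)$. Here we use $\min(|\xi_1|,|\xi_2|,|\xi_3+\xi_4|)\le2\mu$ for the term $V_2Q_3$. By \eqref{VQ2}, \eqref{high} and the bound on $Q_3-I_3$, we have $b=O(K^{2s+1})$ at the origin. Consequently $|\nabla b|\ls K^{2s}\jb\mu^2$ everywhere.

In the sector $|\xi_1|>|\xi_2|>|\xi_3|>|\xi_4|$, the mean value theorem gives
\[
b=b_0(\xi_1)+O(K^{2s}\mu\jb\mu^2),\qquad b_0(\xi)=b(\xi,-\xi,0,0),\qquad|b_0(\xi)|\ls\xi^{2s}|\omega(\xi)| .
\]
If $\sigma_1=\sigma_2$, then $b_0$ is even by symmetry. It is also odd, so it vanishes. If $\sigma_1=-\sigma_2$, then $\Omega=2\sigma_1\omega(\xi_1)+O(\mu)$. It suffices to define the symbol of $Q_4$ as $b_0(\xi_1)/(2i\sigma_1\omega(\xi_1))$ in this sector and to extend it by symmetry.
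\end{proof}

\subsection{Proof of Proposition \ref{P:energy}}
Define
\[
\mathcal E=Q_2+Q_3+Q_4+\sum_{n\ge4}(I_n+J_n),
\]
where the sum is finite. The change to Lagrangian coordinates gives $\|z(0)\|_{(s)}\le C(M)$. Suppose that $\|z\|_{(s)}\le M_1$ on $[0,T]$. We have
\begin{align*}
\frac{d\mathcal E}{dt}={}&(V_2Q_2+V_1Q_3)+\big(V_3Q_2+V_2Q_3+V_1(I_4+J_4)+V_1Q_4\big)\\
&+\sum_{n\ge5}\big(V_1(I_n+J_n)+V_2I_{n-1}\big)\\
&+V_{\ge4}Q_2+V_{\ge3}(Q_3-I_3)+V_{\ge2}Q_4\\
&+\sum_{n\ge3}V_{\ge3}I_n+\sum_{n\geq4}V_{\ge2}J_n .
\end{align*}
The first two lines are $O(h^{2s+8})$, by Lemmas \ref{L:mult}, \ref{L:cubic}, \ref{L:quartic} and by \eqref{high}. The multilinear bounds for $Q_2$, $Q_3-I_3$ and $Q_4$ are $h^{2s+3}$, $h^{2s+5}$ and $h^{2s+7}$. So the third line is $O(h^{2s+9})$, by the first estimate in \eqref{V}. The bounds for $I_n$ and $J_n$ in the last line are $h^{2s+3}$ and $h^{2s+5}$, and their symbols have degree at most $2s-2$. So the second estimate in \eqref{V} applies, and the last line is $O(h^{2s+8})$. Therefore
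\begin{equation}\label{dE}
h^{-2s-3}\mathcal E(t)\le C(M)+C(M_1)h^5t .
\end{equation}

Let $m_0=\|z\|_{(0)}$ and $m_s=h^{-s-3/2}\|\p_y^sz\|_{L^2}$. By Lemma \ref{L:ell}, the conserved energy equals $\|z\|_{L^2}^2+O(h^5)$. Hence $m_0^2\le C(M)+C(M_1)h^2$. The Gagliardo--Nirenberg inequality gives, for $n\ge3$,
\[
h^{-2s-3}|I_n|\ls m_0^{\,n-\gamma_n}m_s^{\gamma_n},\qquad\gamma_n=2-\frac{3(n-2)}{2s}<2 .
\]
The functionals $Q_3-I_3$, $Q_4$ and $J_n$ are $O(h^{2s+5})$. Once $C(M_1)h^2\le1$, it follows from \eqref{dE} and Young's inequality that
\[
\|z(t)\|_{(s)}^2\le C_0(M)+C(M_1)h^5t .
\]
Choose $M_1^2=4C_0(M)$, and then choose $\delta_0$ and $h$ small. The continuity method gives $\|z\|_{(s)}\le M_1$ for $t\le\delta_0h^{-5}$.

Thus $\eta$, $u$ and $Z$ are bounded in $\|\cdot\|_{(s-1)}$. Since $\p_yx=1+\eta$, returning to Eulerian coordinates preserves these bounds.\qed

\section{Stability of the KdV flow}

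The substitution $A(\tau,X)=-3\beta\,u(|\beta|\tau,X\operatorname{sgn}\beta)$ reduces $\p_\tau A=\K_3(A)$ to
\begin{equation}\label{std}
u_t=-u_{xxx}+6uu_x .
\end{equation}
The statements to be proved are invariant under this substitution, up to constants. In this section $S_t$ denotes the flow of \eqref{std}. For $t\ge0$ and $u(t)=S_tu_0$, define
\begin{equation}\label{Psi}
\Psi_t(u_0)(x)=\int_0^t\Big(u_x(t',x)+3\int_x^\infty u(t',y)^2\,dy\Big)dt' .
\end{equation}
Then
\begin{equation}\label{Psi2}
S_tu_0=u_0-\p_x^2\Psi_t(u_0),\qquad\|\Psi_t(u_0)\|_{L^\infty}\le C(\|u_0\|_{H^2})\,t .
\end{equation}

\subsection{Convexity}
Let $\mathcal P$ be the class of functions $f:[-1,1]\to[0,\infty)$ with two properties. First, $f$ is logarithmically convex. Second, $f$ extends holomorphically to the strip $|\operatorname{Re}\lambda|<1$, with $|f(\lambda)|\le f(\operatorname{Re}\lambda)$. The class contains the Laplace transforms of positive measures that are finite on $[-1,1]$. It is stable under multiplication by $e^{b+b'\lambda}$ with real $b,b'$. It is also closed under finite pointwise limits on $[-1,1]$, by Vitali's theorem and the bound $|f|\le\max f(\pm1)$.

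\begin{proposition}\label{P:convex}
Let $u_0,v\in C_c^\infty(\R)$, $t>0$ and $x\in\R$. Then the function $\lambda\mapsto\exp\big(\frac12\Psi_t(u_0+\lambda v)(x)\big)$ belongs to $\mathcal P$.
\end{proposition}

\begin{proof}
\emph{Step 1: one Darboux transformation.} Let $u$ be a Schwartz function, and let $\kappa$ be large in terms of $\|u\|_{H^1}$. The equation
\begin{equation}\label{ric}
w'+2\kappa w+w^2=u
\end{equation}
has a unique small solution in $H^1$, by contraction for $w=(2\kappa+\p)^{-1}(u-w^2)$. This solution is Schwartz, since $w(x)=\int_{-\infty}^xe^{-\int_y^x(2\kappa+w)}u(y)\,dy$. Put $\varphi(x)=-\int_x^\infty w$. Then $\psi=e^{\kappa x+\varphi}$ is the solution of $-\psi''+u\psi=-\kappa^2\psi$ that decays at $-\infty$ and is asymptotic to $e^{\kappa x}$ at $+\infty$. Define
\[
\tilde u=u-2w'=u-2\varphi'',\qquad T_\kappa u=\tilde u(\cdot+1/\kappa).
\]
With $\mathsf D=\p-\kappa-w$ we have $\mathsf D^*\mathsf D=-\p^2+u+\kappa^2$ and $\mathsf D\mathsf D^*=-\p^2+\tilde u+\kappa^2$. The operator $\mathsf D$ multiplies a plane wave by the same factor at both ends of the line. So $u$ and $T_\kappa u$ have the same transmission coefficient. The KdV integrals $\int e_j$ are the coefficients in the high energy expansion of its logarithm \cite{ZF}, and hence $T_\kappa$ preserves all of them. In particular, the Sobolev norms of iterates of such maps stay bounded.

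Iterating \eqref{ric} gives
\[
w=\frac u{2\kappa}-\frac{u'}{4\kappa^2}+\frac{u''-u^2}{8\kappa^3}+O(\kappa^{-4}).
\]
Here and below the errors are controlled by finitely many Sobolev norms of $u$. Taylor's formula then yields
\begin{equation}\label{step}
T_\kappa u=u+\frac1{12\kappa^3}(-u'''+6uu')+O(\kappa^{-4})\quad\text{in }H^2 .
\end{equation}
Let $\mathcal W[u](x)=\int_x^\infty(y-x)u(y)\,dy$, so that $\mathcal W[u]''=u$ and $\mathcal W[\tilde u]=\mathcal W[u]-2\varphi$. Integrating \eqref{ric} gives $-2\kappa\varphi=-\mathcal W[u]'+w-\int_x^\infty w^2$. Therefore, uniformly in $x$,
\begin{align*}
\mathcal W[\tilde u](x)&=\mathcal W[u]-\frac{\mathcal W[u]'}\kappa+\frac u{2\kappa^2}-\frac1{4\kappa^3}\Big(u'+\int_x^\infty u^2\Big)+O(\kappa^{-4})\\
&=\mathcal W[u](x-1/\kappa)-\frac1{12\kappa^3}\Big(u'+3\int_x^\infty u^2\Big)+O(\kappa^{-4}),
\end{align*}
and so
\begin{equation}\label{stepW}
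\mathcal W[u]-\mathcal W[T_\kappa u]=\frac1{12\kappa^3}\Big(u'+3\int_x^\infty u^2\Big)+O(\kappa^{-4}).
\end{equation}

\emph{Step 2: approximation of the flow.} Let $u=u_0+\lambda v$ with $|\lambda|\le1$. For large $\kappa$ choose $\kappa\le\kappa_1<\dots<\kappa_n\le2\kappa$ with $\sum_j(12\kappa_j^3)^{-1}=t$. Then $n=O(\kappa^3)$. Put
\[
u^{(j)}=T_{\kappa_j}\cdots T_{\kappa_1}u,\qquad t_j=\sum_{i\le j}(12\kappa_i^3)^{-1}.
\]
On bounded time intervals, the flow is Lipschitz in $H^2$ on bounded subsets of $H^3$, by Gronwall's inequality. Summing the errors in \eqref{step} therefore gives $\|u^{(j)}-S_{t_j}u\|_{H^2}=O(\kappa^{-1})$. Summing \eqref{stepW}, we obtain a Riemann sum for \eqref{Psi}, and
\begin{equation}\label{lim}
\Psi_t(u)(x)=\lim_{\kappa\to\infty}\big(\mathcal W[u](x)-\mathcal W[u^{(n)}](x)\big).
\end{equation}

Let $\psi_j$ be the solution $\psi$ of Step 1 for the potential $u$ and the parameter $\kappa_j$. Let $\varphi_j$ and $\mathsf D_j$ belong to the $j$-th successive Darboux transformation, performed without translations. By Crum's formula \cite{Crum}, the Wronskian of $\psi_1,\dots,\psi_n$ is $\prod_j\mathsf D_{j-1}\cdots\mathsf D_1\psi_j$. The $j$-th factor solves the equation with the transformed potential and decays at $-\infty$. Comparison at $+\infty$ shows that it equals $\prod_{i<j}(\kappa_j-\kappa_i)\,e^{\kappa_jx+\varphi_j}$. Hence, with $x'=x+\sum1/\kappa_j$,
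\[
\mathcal W[u](x)-\mathcal W[u^{(n)}](x)=\mathcal W[u](x)-\mathcal W[u](x')+2\log\operatorname{Wr}(\psi_1,\dots,\psi_n)(x')+\text{const},
\]
where the constant does not depend on $u$. The first two terms are affine in $\lambda$. By \eqref{lim}, it remains to show that the Wronskian, as a function of $\lambda$, belongs to $\mathcal P$.

\emph{Step 3: positivity.} Let $L=-\p^2+u$. Since $u$ has compact support, $e^{\kappa_jy}-\psi_j(y)$ is bounded. Since $\kappa_j^2>\|u\|_{L^\infty}$, it follows that
\[
\psi_j=\lim_{\sigma\to\infty}e^{-\sigma(L+\kappa_j^2)}e^{\kappa_j\cdot}.
\]
Let $B_1,\dots,B_n$ be independent Brownian motions with generator $\p^2$, starting from $y_1<\dots<y_n$. The Feynman--Kac formula gives
\[
\det\big[(e^{-\sigma L}e^{\kappa_j\cdot})(y_i)\big]
=\mathbb E\Big[e^{-\sum_i\int_0^\sigma u(B_i(\sigma'))\,d\sigma'}\det\big[e^{\kappa_jB_i(\sigma)}\big]\Big].
\]
Exchanging two paths after the first collision preserves the exponential weight and changes the sign of the determinant. Thus only noncolliding paths contribute \cite{KM}. For these, $B_1(\sigma)<\dots<B_n(\sigma)$, and $\det[e^{\kappa_jB_i(\sigma)}]>0$ by the total positivity of the kernel $e^{\kappa y}$. The expectation is therefore the Laplace transform in $\lambda$ of a positive measure.

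Letting $\sigma\to\infty$ shows that $\det[\psi_j(y_i)]\in\mathcal P$. Finally, divide by $\prod_{i<j}(y_j-y_i)$ and let all $y_i\to x'$. The limit is a positive constant times the Wronskian.
\end{proof}

\subsection{Proof of Theorem \ref{T:kdv}}
It suffices to prove the first estimate, and by density we may take $u_0,v\in C_c^\infty$ with $\|u_0\|_{H^m}\le M$ and $\|v\|_{H^m}=1$. Fix $t>0$, and write $u(\lambda,t')=S_{t'}(u_0+\lambda v)$ for $0\le t'\le t$.

Let $f$ be the function in Proposition \ref{P:convex} at a point $(t',x)$. By \eqref{Psi2}, $|\log f|\le\Lambda$ on $[-1,1]$, where $\Lambda=C(M)(1+t)\ge1$. By convexity,
\[
|f(\lambda)|\le f(\operatorname{Re}\lambda)\le f(0)e^{2\Lambda|\operatorname{Re}\lambda|}.
\]
So $|f/f(0)|\le e$ for $|\lambda|\le1/(2\Lambda)$. The Schwarz lemma gives $|f/f(0)-1|\le\frac12$ for $|\lambda|\le\rho:=1/(16\Lambda)$. Consequently
\[
G(\lambda,t',x)=\Psi_{t'}(u_0+\lambda v)(x)-\Psi_{t'}(u_0)(x)
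\]
extends holomorphically to $|\lambda|\le\rho$, with $|G|\le2$. The extension is jointly continuous by Vitali's theorem. Cauchy's estimate gives
\begin{equation}\label{dPsi}
\|\Psi_t'(u_0)v\|_{L^\infty}\le C(1+t)\|v\|_{H^m}.
\end{equation}

We extend $u$ to the disc by $u(\lambda,t')=u(0,t')+\lambda v-\p_x^2G$. Let $P_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections. Then
\begin{equation}\label{two}
\|P_ju\|_{L^\infty}\ls2^{2j}\quad(|\lambda|\le\rho),\qquad\|P_ju\|_{L^2}\ls2^{-mj}\quad(\lambda\in[-\rho,\rho]).
\end{equation}
To interpolate, we use harmonic measure in a half disc of radius $\rho$. Seen from a point with $|\lambda|\le\rho/3$, the semicircle has measure
\begin{equation}\label{hm}
\frac2\pi\arctan\frac{2\rho|\operatorname{Im}\lambda|}{\rho^2-|\lambda|^2}\le\frac{3|\lambda|}{2\rho}\le\frac12 .
\end{equation}
Let $\nu$ be the restriction of harmonic measure to the diameter. If $g$ is holomorphic and $|g|\le1$, then $\log|g(\lambda)|\le\int\log|g|\,d\nu$. Jensen's inequality then gives $|g(\lambda)|^4\le2\int|g|^2\,d\nu$. Apply this to $P_ju(\cdot,t',x)/(C2^{2j})$ and integrate in $x$. By \eqref{two} we get $\|P_ju\|_{L^4}\ls2^{j(1-m/2)}$. Since $m\ge2k+5$,
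\begin{equation}\label{L4}
\|u(\lambda,t')\|_{W^{k+1,4}}\le C\qquad(|\lambda|\le\rho/3,\ 0\le t'\le t).
\end{equation}
Sobolev embedding and Cauchy's estimate yield $\|\p_\lambda u(0,t)\|_{W^{k,\infty}}\le C(1+t)$.

For the $H^k$ bound, note that the identity
\[
u(\lambda,t)=e^{-t\p^3}(u_0+\lambda v)+3\int_0^te^{-(t-t')\p^3}\p_x\big(u(\lambda,t')^2\big)\,dt'
\]
holds for complex $\lambda$, by analytic continuation. With \eqref{L4}, it shows that $u(\cdot,t)$ is holomorphic in $H^k$ for $|\lambda|<\rho/3$, with norm at most $C(1+t)$. For real $\lambda$ the norm is at most $C$. The function $\log\|u(\lambda,t)\|_{H^k}$ is subharmonic. So \eqref{hm}, with $\rho/3$ in place of $\rho$, gives
\[
\|u(\lambda,t)\|_{H^k}\le C\qquad\text{for }|\lambda|\le\frac{\rho}{9\log(e+t)} .
\]
Cauchy's estimate yields $\|\p_\lambda u(0,t)\|_{H^k}\le C(1+t)\log(e+t)$.\qed

\subsection{Changes of the space variable}
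The normal form in Section 5 involves a diffeomorphism whose derivative is close to $1$, but whose displacement need not be small. The flow almost commutes with such maps.

\begin{lemma}\label{L:diffeo}
Let $m\ge2k+9$, $\|u_0\|_{H^m}\le M$ and $\chi=\mathrm{id}+\theta$, where $\|\theta'\|_{H^m}\le\delta\le\frac12$. Then, for $t\ge0$,
\[
\big\|\big(S_t(u_0\circ\chi^{-1})\big)\circ\chi-S_tu_0\big\|_{k,t}\le C(M)\,\delta(1+t).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $u_0,\theta'\in C_c^\infty$. We first show that, if $\vartheta_0'\in C_c^\infty$ and $u(t)=S_tu_0$, then
\begin{equation}\label{inf}
\|S_t'(u_0)[\vartheta_0\p_xu_0]-\vartheta_0\p_xu(t)\|_{k,t}\le C(1+t)\|\vartheta_0'\|_{H^m}.
\end{equation}
Put $\vartheta(t)=\vartheta_0-\p_x\Psi_t'(u_0)[\vartheta_0']$. By \eqref{Psi} and \eqref{Psi2},
\[
\vartheta_x=S_t'(u_0)\vartheta_0',\qquad\vartheta_t=-\vartheta_{xxx}+6u\vartheta_x .
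\]
Theorem \ref{T:kdv} with $k+2$ in place of $k$, together with \eqref{dPsi} and interpolation, gives
\[
\|\vartheta_x\|_{k+2,t}+\|\vartheta(t)-\vartheta_0\|_{W^{k,\infty}}\le C(1+t)\|\vartheta_0'\|_{H^m}.
\]
Consider the Lenard operator $\mathcal J=u_x+2u\p_x-\frac12\p_x^3$. A direct computation gives
\[
(-\p_x^3+6\p_xu)\mathcal J-\mathcal J(-\p_x^3+6u\p_x)=u_{tx}+2u_t\p_x=\p_t\mathcal J,
\]
where $\p_xu$ on the left stands for the operator $f\mapsto(uf)_x$. So $\mathcal J\vartheta$ solves the linearized KdV equation. Hence the function on the left of \eqref{inf} equals
\[
(\vartheta-\vartheta_0)u_x+2u\vartheta_x-\tfrac12\vartheta_{xxx}-S_t'(u_0)\big[2u_0\vartheta_0'-\tfrac12\vartheta_0'''\big].
\]
The preceding bounds and Theorem \ref{T:kdv} give \eqref{inf}.

For $0\le\lambda\le1$ let
\[
\chi_\lambda=\mathrm{id}+\lambda\theta,\qquad u_0^\lambda=u_0\circ\chi_\lambda^{-1},\qquad\vartheta^\lambda=\theta\circ\chi_\lambda^{-1}.
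\]
Then $\|u_0^\lambda\|_{H^m}\le C$, $\|\p_x\vartheta^\lambda\|_{H^m}\le C\delta$ and $\p_\lambda u_0^\lambda=-\vartheta^\lambda\p_xu_0^\lambda$. Therefore
\[
\frac d{d\lambda}\big[(S_tu_0^\lambda)\circ\chi_\lambda\big]
=\big[\vartheta^\lambda\p_xS_tu_0^\lambda-S_t'(u_0^\lambda)[\vartheta^\lambda\p_xu_0^\lambda]\big]\circ\chi_\lambda .
\]
Apply \eqref{inf} and integrate in $\lambda$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:sharp}}

We return to the scaled variables and to the flow $S_\tau$ of $\K_3$. Let the solution be given by Proposition \ref{P:energy}, so that \eqref{riem} holds on $[0,T]$ for any $T\le\delta_0/\e$. Put
\[
m=s-11\ge2k+9,\qquad D_\pm=\p_\tau\pm\e^{-1}\p_X .
\]

\subsection{Interaction of the two waves}
By \eqref{riem}, the functions $p_\pm=R_\pm+\frac{\e\beta}2\p_X^2R_\mp$ are bounded in $H^{s-3}$ and satisfy
\begin{equation}\label{ppm}
D_\pm p_\pm=\pm\K_3(p_\pm)+O_{s-6}(\e).
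\end{equation}

\begin{lemma}\label{L:inter}
For $i,j\le m+3$ we have $\displaystyle\int_0^T\|\p_X^iR_+\,\p_X^jR_-\|_{L^2}\,d\tau\le C$.
\end{lemma}

\begin{proof}
Let
\[
B_j=\int_0^T\!\!\int\Big(\sum_{i\le j}|\p^ip_+|^2\Big)\Big(\sum_{i\le j}|\p^ip_-|^2\Big)dX\,d\tau ,
\]
and fix $j\le s-6$. We have $|\tilde e_i(p_\pm)|\ls\sum_{l<i}|\p^lp_\pm|^2$. So, for a large constant $L$, the densities $\rho_\pm=\sum_{i\le j}L^{j-i}e_i(p_\pm)$ are pointwise comparable to $\sum_{i\le j}|\p^ip_\pm|^2$. By \eqref{ppm} and Theorem \ref{T:known},
\[
D_\pm\rho_\pm+\p_X\Theta_\pm=g_\pm,\qquad|\Theta_\pm|\ls\sum_{i\le j+2}|\p^ip_\pm|^2,\qquad\|g_\pm\|_{L^1}\ls\e .
\]
It follows that
\[
\frac d{d\tau}\iint_{X>X'}\rho_+(X)\rho_-(X')\,dX\,dX'
=\int\Big(\frac2\e\rho_+\rho_-+\Theta_+\rho_--\rho_+\Theta_-\Big)dX+O(\e).
\]
The double integral is bounded and $\e T\le1$. Hence $B_j\ls\e(1+B_{j+2})$. Starting from the trivial bound $B_{s-4}\ls T$, we obtain $B_{s-6}\ls1$ and then $B_{s-8}\ls\e$.

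Since $m+3=s-8$ and $R_\pm-p_\pm=O_{s-3}(\e)$, the integral in the statement is at most $C(\sqrt{\e T}+\e T)\le C$.
\end{proof}

\subsection{The normal form}
Write $r=R_+$ and $\ell=R_-$, and let $r_j,\ell_j$ denote their $j$-th derivatives in $X$. By \eqref{riem} there is a function $\Theta$ with $\p_X\Theta=r$ and $\e\p_\tau\Theta=-f_+$. Given constants $\alpha_1,\alpha_2,\gamma$ and a differential polynomial $G$ of weight $6$, set
\[
p=r+\e\Big(\frac\beta2\ell_2+\alpha_1r^2+\alpha_2r_2\Big)+\e^2G(\ell),\qquad Y=X-\frac\tau\e+\e\gamma\Theta .
\]
Then
\begin{equation}\label{Y}
\p_XY=1+\e\gamma r,\qquad D_+Y=\gamma(r-f_+)=-\e\gamma(r^2+\beta r_2+\beta\ell_2)+O_{s-5}(\e^2).
\end{equation}
In particular $Y(\tau,\cdot)$ is a diffeomorphism for small $\e$. Define $q$ by
\[
q(\tau,Y(\tau,X))=p(\tau,X).
\]
It is bounded in $H^{s-5}$.

\begin{lemma}\label{L:nf}
One can choose $\alpha_1,\alpha_2,\gamma,G$ and a constant $c_5$, depending only on $H$, so that
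\[
\p_\tau q=\K_3(q)+\e c_5\K_5(q)+\mathcal F,\qquad\int_0^T\|\mathcal F\|_{H^m}\,d\tau\le C\e .
\]
\end{lemma}

\begin{proof}
At corresponding points, $\p_\tau q=D_+p-(D_+Y)\p_Xp/\p_XY$ and $\p_Y=(\p_XY)^{-1}\p_X$. Equation \eqref{riem} gives
\begin{align*}
D_+r&=\K_3(r)-\beta\ell_3-\e\p_XP(r+\ell)+O_{s-8}(\e^2),\\
D_+\ell&=2\e^{-1}\ell_1-\K_3(\ell)+\beta r_3+O_{s-6}(\e).
\end{align*}
The term $-\beta\ell_3$ is cancelled by the correction $\frac{\e\beta}2\ell_2$. With \eqref{Y} we obtain
\[
\big(\p_\tau q-\K_3(q)\big)\circ Y=\e\mathcal Q(r,\ell)+O_m(\e^2),
\]
where $\mathcal Q$ is a differential polynomial of weight $7$. Its part not involving $\ell$ is
\[
\mathcal Q(r,0)=\mathcal Q_0(r)+\alpha_1(2r^2r_1+6\beta r_1r_2)-4\alpha_2r_1r_2-\gamma(r^2r_1+3\beta rr_3+3\beta r_1r_2),
\]
where $\mathcal Q_0$ does not depend on the parameters.

The monomials of weight $7$ in $r$ are $r_5$, $rr_3$, $r_1r_2$ and $r^2r_1$. Let $c_5$ be the coefficient of $r_5$ in $\mathcal Q_0$. Since $\beta\neq0$, we can choose $\gamma$, then $\alpha_1$, then $\alpha_2$ so that $\mathcal Q(r,0)=c_5\K_5(r)$.

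Next, $\mathcal Q(0,\ell)=\mathcal Q_1(\ell)+2\p_XG(\ell)$, where $\mathcal Q_1$ does not depend on $G$. Each of the four monomials of weight $7$ is a total derivative. So we can choose $G$ with $\mathcal Q(0,\ell)=0$.

Every remaining monomial contains a factor $r_i\ell_j$ and at most three derivatives. Since $\K_5(r)=\K_5(q)\circ Y+O_m(\e)$, we conclude that
\[
\|\mathcal F\|_{H^m}\ls\e^2+\e\sum_{i,j\le m+3}\|r_i\ell_j\|_{L^2}.
\]
Now use Lemma \ref{L:inter} and $\e T\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Existence and the $H^{s-1}$ bound are given by Proposition \ref{P:energy}. Differentiate $S_{T-\tau}q(\tau)$ in $\tau$, and use Lemma \ref{L:nf} and Theorem \ref{T:known}(3). This gives
\[
q(T)-S_Tq(0)=\int_0^T\Big(\e c_5\K_5\big(S_{T-\tau}q(\tau)\big)+S'_{T-\tau}(q(\tau))\mathcal F(\tau)\Big)d\tau .
\]
The function $\K_5(S_{T-\tau}q(\tau))$ is bounded in $H^{k+1}$. Applying Theorem \ref{T:kdv} to the second term, we find
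\begin{equation}\label{e1}
\|q(T)-S_Tq(0)\|_{k,T}\le C\e(1+T).
\end{equation}

Let $Y_0=Y(0,\cdot)$. Integrating \eqref{Y} along the lines $X-\tau/\e=\text{const}$ gives
\[
\|Y(T,\cdot)-Y_0(\cdot-T/\e)\|_{W^{k,\infty}}\le C\e T.
\]
The derivatives of both maps are $1+O(\e)$ in $W^{k,\infty}$, and $S_Tq(0)$ is bounded in $H^{k+2}$. Hence
\begin{equation}\label{e2}
\big\|(S_Tq(0))\circ Y(T,\cdot)-(S_Tq(0))\circ Y_0(\cdot-T/\e)\big\|_{k,T}\le C\e T .
\end{equation}
Finally, $q(0)=p(0)\circ Y_0^{-1}$, $Y_0'-1=O_m(\e)$ and $p(0)=R_+(0)+O_m(\e)$. Lemma \ref{L:diffeo} and Theorem \ref{T:kdv} give
\begin{equation}\label{e3}
\big\|(S_Tq(0))\circ Y_0-S_TR_+(0)\big\|_{k,T}\le C\e(1+T).
\end{equation}
Since $R_+=q\circ Y+O_m(\e)$, estimates \eqref{e1}--\eqref{e3} imply
\[
\|R_+(T)-A_+(T,\cdot-T/\e)\|_{k,T}\le C\e(1+T).
\]
The symmetry $(X,U)\mapsto(-X,-U)$ of \eqref{scaled} gives the same bound for $R_-$. As $N=R_++R_-$, $U=R_+-R_-$ and $N_e=N+O_{s-3}(\e)$, this proves \eqref{main1} and \eqref{main2}.\qed

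\subsection{Proof of Theorem \ref{T:sharp}}
We approximate one solution of \eqref{scaled} from two different initial times, and show that the two approximations drift apart. For $\nu/\beta>0$ let
\[
Q_\nu(X)=\frac{3\nu}2\operatorname{sech}^2\Big(\frac12\sqrt{\nu/\beta}\,X\Big),\qquad\text{so that}\quad S_\tau Q_\nu=Q_\nu(\cdot-\nu\tau).
\]
Fix such a $\nu$, and let $\delta>0$ be small. The multiplier $\xi^2(1-e^{2i\xi})$ vanishes only on a null set. So there is a real $g\in H^\infty$ with
\[
\Big\|\frac\beta2\big(g''-g''(\cdot+2)\big)-\p_\nu Q_\nu\Big\|_{H^5}\le\delta .
\]
Consider the solution with $R_+(0)=Q_\nu$ and $R_-(0)=g$. By Proposition \ref{P:energy} with $s+1$ in place of $s$, there is $M$, depending on $g$ but not on $\e$, such that $\|(N,U)(\tau)\|_{H^s}\le M$ at $\tau=0$ and at $\tau=\e$.

Integrating \eqref{ppm} over $0\le\tau\le\e$ gives
\[
p_+(\e,\cdot+1)=Q_\nu+\frac{\e\beta}2g''-\e\nu Q_\nu'+O_5(\e^2),\qquad R_-(\e)=g(\cdot+1)+O_7(\e).
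\]
Since $R_+=p_+-\frac{\e\beta}2\p_X^2R_-$, it follows that, for small $\e$,
\[
\|R_+(\e,\cdot+1)-Q_{\nu+\e}(\cdot-\nu\e)\|_{H^5}\le2\delta\e .
\]

Now let $1\le\tau\le\delta_1/\e$, with $\delta_1$ small enough for Theorem \ref{T:main} to apply with this $M$. Put $X'=X-\tau/\e-\nu\tau$. The KdV approximation of $R_+(\tau)$ built from the data at time $0$ is $Q_\nu(X')$. By Theorem \ref{T:kdv}, the approximation built from the data at time $\e$ differs from $Q_{\nu+\e}(X'-\e(\tau-\e))$ by at most $C_*\delta\e\tau$ in $L^\infty$. The constant $C_*$ depends only on $\nu$ and $\beta$, because the two KdV data being compared lie in a fixed ball of $H^5$. On the other hand, for $\e\tau\le1$,
\[
\|Q_\nu-Q_{\nu+\e}(\cdot-\e(\tau-\e))\|_{L^\infty}\ge c_*\e\tau-C_*'\e ,
\]
where $c_*>0$ and $C_*'$ again depend only on $\nu$ and $\beta$.

Choose $\delta=c_*/(4C_*)$ and $\tau_1=\max(1,4C_*'/c_*)$. For $\tau\ge\tau_1$, the two approximations differ by at least $c_*\e\tau/2$. So one of them differs from $R_+(\tau)$ by at least $c_*\e\tau/4$. The corresponding data have norm at most $M$, the elapsed time is $\tau$ or $\tau-\e$, and $R_+-A_+$ is the average of the first and third components of $\mathcal R$. This proves the theorem.\qed

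\end{document}
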